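\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Kashaev's relations from the quantum pseudo-K\"ahler plane]{Kashaev's relations from the quantum pseudo-K\"ahler plane: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
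A theorem of H.~K.~Kim says that the intertwiners of a natural representation of the quantum pseudo-K\"ahler plane give operators $\bT$ and $\bA$ satisfying Kashaev's relations. We give a short, self-contained proof, using a representation on $\ell^2(\mathbb{Z}^2)$. The relations hold without multiplicative constants, the uniqueness statement is unconditional, and the modular double is covered. We also show that the detailed form of Kim's theorem, which uses a representation on $L^2(\mathbb{R}^2)$, is false: its operator $\bT$ violates the pentagon relation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Kashaev's quantization of Teichm\"uller spaces \cite{Ka}, changes of dotted ideal triangulations are represented by words in an operator $\bA$ on a Hilbert space $M$, an operator $\bT$ on $M\otimes M$, and permutations $\bP$ of tensor factors. The assignment is consistent because the relations
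\begin{align}\label{eq:K}
\begin{array}{ll}
\bA^3={\rm id}, & \bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23},\\[1mm]
\bA_1\bT_{12}\bA_2=\bA_2\bT_{21}\bA_1,\quad & \bT_{12}\bA_1\bT_{21}=\bA_1\bA_2\bP_{(12)}
\end{array}
\end{align}
hold up to constants. Frenkel and Kim \cite{FKi} recovered these operators from a representation $\sH$ of the quantum plane. There $M$ is the multiplicity space in $\sH\otimes\sH\cong M\otimes\sH$, the operator $\bT$ expresses associativity, and $\bA$ cyclically permutes the three copies of $\sH$.

With a view to 3d gravity, Kim \cite{Kim} carried this construction over to a Hopf $*$-algebra $\cC_q$, $0<q<1$, called the quantum pseudo-K\"ahler plane. His main theorem is stated in two forms. The first, \cite[Thm.1.1]{Kim}, asserts that $\cC_q$ has a natural representation for which the construction works. The second, \cite[Thm.13.2]{Kim}, specifies a representation of the modular double on $L^2(\mathbb{R}^2)$ and a formula for $\bT$. The argument there takes a pentagon identity from Kim and Scarinci \cite{KS}, computes $\bA$ formally, and relies on an irreducibility conjecture to classify the decomposition maps. We prove the first form in full, with exact relations.

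\begin{theorem}[the main result; stated precisely as Thm.\ref{thm:main}]\label{thm:intro}
The algebra $\cC_q$ has an irreducible representation on $\sH=\ell^2(\mathbb{Z}^2)$ with a unitary decomposition map $\bF:\sH\otimes\sH\to M\otimes\sH$, where $M\cong\Hom_{\cC_q}(\sH,\sH\otimes\sH)$. Associativity and cyclic permutation yield operators $\bT$ and $\bA$ satisfying eq.\eqref{eq:K}. The operator $\bT$ is unitary, and $\bA$ has a unitary twist satisfying the same relations. The pair $(\bT,\bA)$ is independent of the choice of $\bF$ up to unitary conjugation. The same statements hold for the modular double, acting on $\ell^2(\mathbb{Z}^2)\otimes\ell^2(\mathbb{Z}^2)$.
\end{theorem}

We do not prove the second form as it is written, because it is false.

\begin{theorem}[failure of the continuous model; see \S\ref{sec:fail}]\label{thm:fail}
For every $\hbar>0$, the operator $\bT$ of \cite[Thm.13.2]{Kim} violates $\bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23}$, even up to a constant. The pentagon identity for the function $\Psi^\hbar$, quoted from \cite{KS} as \cite[Prop.7.4]{Kim}, is false as well.
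\end{theorem}

The repair is to keep Kim's formulas for the action of $\cC_q$, and to replace $\mathbb{R}^2$ by a lattice in it. Each assertion of the second form then has a true counterpart in Thm.\ref{thm:main}. What is lost is the `transcendental' relation $Z_i^\vee=Z_i^{1/(\ii\hbar)}$ between the two halves of the modular double.

On the lattice, all operators are explicit matrices built from one array $J(k,n)$ of Laurent coefficients. A three-term recursion for $J$ gives the decomposition map after one summation by parts, and then the pentagon identity after one limit. A symmetry of $J$ gives $\bA$. The rest is linear algebra over $\mathbb{Z}$. We use only Euler's two $q$-exponential series and textbook facts on normal operators \cite{Sch}. No integral identity, summation theorem, or continuation in $\hbar$ is needed, and no result of \cite{Kim} or \cite{KS} is assumed.

Several ingredients are known, and are reproved here. The definitions of $\bT$ and $\bA$ are those of \cite{FKi} \cite{Kim}. The algebra $\cC_q$ underlies Woronowicz's quantum `$az+b$' group for real $q$ \cite[Appendix A]{W01}, and $\bF$ is essentially his multiplicative unitary. The statements of Propositions \ref{prop:normal} and \ref{prop:pent} go back to his paper \cite{W92}, which is the closest earlier work. We also owe to him the idea of combining a commutation argument with a scaling limit. Up to normalization, $J$ is the Hahn-Exton $q$-Bessel function, or the tetrahedron index of \cite{DGG}; see \cite{C}. Its symmetry, and the double series proving it, are due to Koornwinder and Swarttouw \cite{KoS}. For proofs of its pentagon identity by $q$-series, see \cite{G} \cite{GK}. The passage from pentagon and inversion identities to eq.\eqref{eq:K} is Kashaev's, and Andersen and Kashaev \cite{AK} developed it over self-dual abelian groups. Our contributions are the short route through these facts, the rigorous computation of $\bA$ from the duals, and Thm.\ref{thm:fail}, which we have not found in the literature.

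\section{The algebra $\cC_q$ and its lattice representation}

Fix $0<q<1$. The \emph{quantum pseudo-K\"ahler plane} $\cC_q$ is the complex $*$-algebra generated by $Z_1^{\pm1},Z_2$ with
$$
Z_1Z_2=q^2Z_2Z_1,\qquad Z_iZ_j^*=Z_j^*Z_i\quad(i,j\in\{1,2\}).
$$
Its Hopf structure is given by the following formulas, and by the same formulas for the starred generators:
\begin{align*}
&\Delta Z_1=Z_1\otimes Z_1, && \epsilon(Z_1)=1, && S(Z_1)=Z_1^{-1},\\
&\Delta Z_2=Z_2\otimes Z_1+1\otimes Z_2, && \epsilon(Z_2)=0, && S(Z_2)=-Z_2Z_1^{-1}.
\end{align*}

Let $\Lambda=\mathbb{Z}P\oplus\mathbb{Z}Q$, with the skew form $\omega(P,Q)=1$, and write $(a,b)=aP+bQ$. Let $L$ be an orthogonal sum of copies of $\Lambda$, with basis $P_i,Q_i$ and coordinates $a_i,b_i$. Denote by $e_x$ the standard basis of $\ell^2(L)$, and by $\sD$ its linear span.

We identify a bounded operator with its matrix. Call a matrix $B$ \emph{sparse} if each row and each column has finitely many nonzero entries. A sparse matrix acts on all functions on $L$, and can be multiplied with any matrix. Let $B_{\min}$ be the closure of $B|_{\sD}$, and let $B_{\max}$ be the restriction of $B$ to $\{f\in\ell^2:Bf\in\ell^2\}$. Then $(B_{\min})^*=(B^*)_{\max}$, where $B^*$ is the conjugate transpose.

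For $u\in L$ define a sparse matrix by
$$
\bZ^ue_x=q^{\omega(u,x)}e_{x+u},\qquad\mbox{so that}\qquad(\bZ^u)^*e_x=q^{\omega(u,x)}e_{x-u}.
$$
One reads off that $\bZ^u\bZ^v=q^{\omega(u,v)}\bZ^{u+v}$, and that $\bZ^u$ commutes with every $(\bZ^v)^*$. The matrix $\bZ^u$ is the product of the translation $V^u:e_x\mapsto e_{x+u}$ and a positive diagonal matrix commuting with $V^u$. Hence $\bZ^u_{\min}=\bZ^u_{\max}$ is a normal operator with phase $V^u$, which we also denote by $\bZ^u$. An automorphism $g$ of $(L,\omega)$ acts unitarily by $e_x\mapsto e_{gx}$, and $g\bZ^ug^{-1}=\bZ^{gu}$.

\begin{definition}[the representations and their intertwiners]
Let $\sH=\ell^2(\Lambda)$, with the $*$-representation
$$
\pi(Z_1)=\bZ^P,\qquad\pi(Z_2)=\bZ^Q
$$
by sparse matrices. Let $M=\ell^2(\Lambda)$, with the trivial action through $\epsilon$. Tensor products carry the action given by $\Delta$. An \emph{intertwiner} is a bounded operator whose matrix intertwines the actions of $\cC_q$, and $\Hom_{\cC_q}$ denotes the space of intertwiners.
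\end{definition}

It suffices to test an intertwiner on the generators and their adjoints. The adjoint of an intertwiner is an intertwiner. The action on $M\otimes\sH$ is $1\otimes\pi$, and the action $\pi^{(2)}$ on $\sH\otimes\sH$ is
\begin{align}\label{eq:pi2}
\pi^{(2)}(Z_1)=\bZ^{P_1+P_2},\qquad\pi^{(2)}(Z_2)=\bZ^{Q_2}+\bZ^{Q_1+P_2}.
\end{align}

For comparison, let $q=e^{-\pi\hbar}$. In \cite{Kim}, the generators $Z_1$ and $Z_2$ send a function $f(t,s)$ on $\mathbb{R}^2$ to $e^tf(t,s-\pi\hbar)$ and $e^sf(t+\pi\hbar,s)$. Our $\pi$ is the same action on functions on $\pi\hbar\mathbb{Z}^2$, with $e_{a,b}$ placed at $(t,s)=\pi\hbar(-b,a)$.

\begin{lemma}[irreducibility]\label{lem:schur}
Every matrix commuting with $\pi(\cC_q)$ is a scalar.
\end{lemma}

\begin{proof}
The matrices $\pi(Z_1^*Z_1)$ and $\pi(Z_2^*Z_2)$ multiply $e_{a,b}$ by $q^{2b}$ and $q^{-2a}$. A matrix commuting with both is diagonal. A diagonal matrix commuting with $\bZ^P$ and $\bZ^Q$ is constant.
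\end{proof}

\section{The compact quantum dilogarithm on the lattice}

Put $E(\xi)=E_q(\xi)=\prod_{j\ge0}(1+q^{2j+1}\xi)$, the reciprocal of the compact quantum dilogarithm. With $[m]=\prod_{j=1}^m(1-q^{2j})$, Euler's series are
\begin{align}\label{eq:euler}
E(\xi)=\sum_{m\ge0}\frac{q^{m^2}\xi^m}{[m]},\qquad
\frac1{E(\xi)}=\sum_{l\ge0}\frac{(-q\xi)^l}{[l]}\quad(|q\xi|<1).
\end{align}
Both follow by comparing coefficients in $E(\xi)=(1+q\xi)E(q^2\xi)$. For $k\in\mathbb{Z}$ define a meromorphic function on $\mathbb{C}^\times$ by
$$
\phi_k(\zeta)=\frac{E(q^k/\zeta)}{E(q^k\zeta)}.
$$
It satisfies $\phi_k(1/\zeta)=1/\phi_k(\zeta)$. It has modulus one on the unit circle, and tends to $1$ uniformly there as $k\to+\infty$.

\begin{lemma}[the array $J$]\label{lem:J}
The function $\phi_k$ has a Laurent expansion $\sum_{n\in\mathbb{Z}}J(k,n)\zeta^n$ on $0<|\zeta|<q^{-1}$, and the following hold.
\begin{itemize}
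\item[\rm(1)] {\rm(reflection)} $\phi_k(\zeta)=\zeta^k\phi_{-k}(\zeta)$, that is, $J(k,n)=J(-k,n-k)$.
\item[\rm(2)] {\rm(decay)} $J(k,n)=O(q^{|n|})$ for each fixed $k$.
\item[\rm(3)] {\rm(recursion)} $q^nJ(k\pm1,n)=J(k,n)+q^{k\pm1}J(k,n\mp1)$.
\item[\rm(4)] {\rm(triality)} $J(-n,k-n)=(-q)^{k-n}J(k,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\ge0$, let $j$ run over $1-k,3-k,\ldots,k-1$. This set is symmetric about $0$, so
$$
\frac{\phi_k(\zeta)}{\phi_{-k}(\zeta)}=\prod_j\frac{1+q^j\zeta}{1+q^{-j}/\zeta}=\prod_jq^j\zeta=\zeta^k .
$$
This proves (1). For $k\ge0$, the only possible pole of $\phi_k$ in $0<|\zeta|<q^{-2}$ is a simple one at $-q^{-1}$. By (1) the same holds for $k<0$, so the expansion exists. Subtracting the principal part and applying Cauchy's estimate on $|\zeta|=q^{\pm1}$ gives (2). Comparing coefficients in $\phi_{k\pm1}(q\zeta)=(1+q^{k\pm1}\zeta^{\pm1})\phi_k(\zeta)$ gives (3).

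For (4), multiply the two series in eq.\eqref{eq:euler} for small $\zeta$:
$$
J(k,n)=\sum_{m\ge0}\frac{q^{m^2+km}\,(-q^{k+1})^{m+n}}{[m]\,[m+n]},
$$
where $1/[l]=0$ for $l<0$. We have $1/[l]=E(-q^{2l+1})/E(-q)$ for all $l\in\mathbb{Z}$. Substitute this for $1/[m+n]$, and expand its numerator by eq.\eqref{eq:euler}. We get the absolutely convergent series
$$
(-q)^{-n}J(k,n)=\frac{q^{kn}}{E(-q)}\sum_{m,r\ge0}\frac{(-1)^{m+r}q^{(m+r)(m+r+1)+2km+2nr}}{[m]\,[r]} .
$$
It is symmetric in $k$ and $n$. Thus $(-q)^{k-n}J(k,n)=J(n,k)$, which equals $J(-n,k-n)$ by (1).
\end{proof}

Let $0\ne u\in L$, and call the sets $x+\mathbb{Z}u$ the \emph{$u$-lines}. Identify $\ell^2$ of such a line with $L^2$ of the unit circle by $e_{x+nu}\leftrightarrow\zeta^n$. Then $\bZ^u$ is multiplication by $q^k\zeta$, where $k=\omega(u,x)$. Let $\bPsi_u$ be the unitary operator that acts on each $u$-line as multiplication by $\phi_k$:
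$$
\bPsi_ue_x=\sum_{n\in\mathbb{Z}}J(\omega(u,x),n)\,e_{x+nu}.
$$
This is the function $E(\bar\xi)/E(\xi)$ of the normal operator $\bZ^u$. Clearly $g\bPsi_ug^{-1}=\bPsi_{gu}$ for automorphisms $g$ of $(L,\omega)$. If $\omega(u,v)=0$, then $\bPsi_u$ commutes with the phase and the modulus of $\bZ^v$.

On a $u$-line, $\bPsi_{-u}$ is multiplication by $\phi_{-k}(1/\zeta)=1/\phi_{-k}(\zeta)$. So Lem.\ref{lem:J}(1) gives the \emph{inversion identity}
\begin{align}\label{eq:inv}
\bPsi_{-u}\bPsi_u=\tau_u,\qquad\mbox{where}\quad\tau_u(x)=x+\omega(u,x)u .
\end{align}

\begin{lemma}[the difference equations]\label{lem:diff}
Let $\omega(u,v)=1$ and $N=\bZ^v+\bZ^{u+v}$. Then, as matrices,
$$
{\rm(a)}\ \ \bPsi_u\bZ^v=N\bPsi_u,\qquad
{\rm(b)}\ \ \bPsi_u(\bZ^v)^*=N^*\bPsi_u,\qquad
{\rm(c)}\ \ \bZ^u\bPsi_v=\bPsi_v(\bZ^u+\bZ^{u+v}).
$$
\end{lemma}

\begin{proof}
Apply both sides to $e_x$, and put $k=\omega(u,x)$ and $l=\omega(v,x)$. In (a) and (b), the coefficients of $e_{x\pm v+nu}$ are $q^{l-n}$ times the two sides of Lem.\ref{lem:J}(3), with the upper sign for (a). In (c), the coefficients of $e_{x+u+nv}$ are $q^k$ times $q^nJ(l,n)$ and $J(l-1,n)+q^lJ(l-1,n-1)$. These agree by the same recursion.
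\end{proof}

The next proposition settles all questions of domains.

\begin{proposition}[normality of the sum]\label{prop:normal}
In the setting of Lem.\ref{lem:diff}, $N_{\min}=N_{\max}=\bPsi_u\bZ^v\bPsi_u^{-1}$.
\end{proposition}

\begin{proof}
Write $N_0$ for the normal operator on the right. Let $f$ be in the domain of $N_{\max}$, and let $x\in L$. Put $g=\bPsi_ue_x$, and let $g_r$ be its truncation to the points $x+nu$ with $|n|\le r$. By (b), $N^*g=\bPsi_u(\bZ^v)^*e_x$ lies in $\ell^2$.

The matrix $N^*$ sends $e_{x+nu}$ to a combination of $e_{x-v+nu}$ and $e_{x-v+(n-1)u}$, with coefficients $O(q^{-|n|})$. Hence $N^*g_r$ is a truncation of $N^*g$ plus two boundary terms. These terms are bounded by Lem.\ref{lem:J}(2), and their positions go to infinity with $r$. So $N^*g_r\to N^*g$ weakly. Passing to the limit in $\langle Nf,g_r\rangle=\langle f,N^*g_r\rangle$ gives
$$
\langle\bPsi_u^{-1}Nf,e_x\rangle=\langle\bPsi_u^{-1}f,(\bZ^v)^*e_x\rangle\qquad\mbox{for all }x.
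$$
That is, $\bZ^v\bPsi_u^{-1}f=\bPsi_u^{-1}Nf\in\ell^2$. Thus $N_{\max}\subset N_0$.

The same argument with (a) in place of (b) gives $(N^*)_{\max}\subset N_0^*$. Taking adjoints, $N_0\subset N_{\min}\subset N_{\max}$.
\end{proof}

\begin{proposition}[the pentagon identity]\label{prop:pent}
If $\omega(u,v)=1$, then $\bPsi_u\bPsi_v=\bPsi_v\bPsi_{u+v}\bPsi_u$.
\end{proposition}

\begin{proof}
Put $w=u+v$, $G=\bPsi_v\bPsi_w$ and $N=\bZ^v+\bZ^w$. Since $\omega(w,v)=1$, parts (a) and (c) of Lem.\ref{lem:diff} apply to the pair $(w,v)$. They give
$$
GN=\bPsi_v\,(\bZ^v+\bZ^w+\bZ^{v+w})\,\bPsi_w=NG .
$$
Every matrix entry here is a finite sum, because a $v$-line meets a $w$-line at most once. Hence $GN_{\min}G^{-1}\subset N_{\max}$. Both operators are normal by Prop.\ref{prop:normal}, and a normal operator has no proper normal extension, so they are equal.

By Prop.\ref{prop:normal} again, the unitary operator $H=\bPsi_u^{-1}\bPsi_v\bPsi_w\bPsi_u$ commutes with the normal operator $\bZ^v$. It therefore commutes with the phase $V^v$, so $H=V^{-nv}HV^{nv}$ for all $n$. This conjugation fixes $\bPsi_v$. In $\bPsi_u^{\pm1}$ and $\bPsi_w$ it replaces each $\phi_k$ by $\phi_{k+n}$, so these three unitary factors tend strongly to the identity as $n\to+\infty$. Thus $H=\bPsi_v$.
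\end{proof}

\section{The tensor square and the operator $\bF$}

For $i\ne j$ put $w_{ij}=P_i-Q_i+Q_j$. Let $R_{ij}$ be the automorphism of $(L,\omega)$ with
$$
P_i\mapsto P_i+P_j,\qquad Q_j\mapsto Q_j-Q_i,
$$
which fixes the other basis vectors. Define unitary operators
\begin{align}\label{eq:TF}
\bT_{ij}=\bPsi_{w_{ij}}R_{ij},\qquad\bT=\bT_{12},\qquad\bF=\bT_{21}^{-1}.
\end{align}
These are the lattice versions of the formulas in \cite{Kim}. Explicitly,
\begin{align}\label{eq:CG}
\bF^{-1}(e_{a,b}\otimes e_{c,d})=\sum_{n\in\mathbb{Z}}J(d-a-b,n)\;e_{a+c,\,b+n}\otimes e_{c+n,\,d-b-n}.
\end{align}

\begin{proposition}[the decomposition map and its uniqueness]\label{prop:F}
\
\begin{itemize}
\item[\rm(1)] $\bF:\sH\otimes\sH\to M\otimes\sH$ is a unitary intertwiner.
\item[\rm(2)] The map $f\mapsto\varphi_f:=\bF^{-1}(f\otimes\cdot\,)$ is an isometric bijection $M\to\Hom_{\cC_q}(\sH,\sH\otimes\sH)$.
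\item[\rm(3)] The unitary intertwiners $\sH\otimes\sH\to M\otimes\sH$ are exactly the maps $(U\otimes1)\bF$ with $U$ unitary.
\end{itemize}
\end{proposition}

\begin{proof}
Conjugation by $R_{21}$ sends $\bZ^{P_2}$ to $\bZ^{P_1+P_2}$ and fixes $\bZ^{Q_2}$. We have
$$
\omega(w_{21},P_1+P_2)=0,\qquad\omega(w_{21},Q_2)=1,\qquad w_{21}+Q_2=Q_1+P_2 .
$$
So eq.\eqref{eq:pi2} and Prop.\ref{prop:normal} give the equality of closed operators
\begin{align}\label{eq:strong}
\bF\,\pi^{(2)}(z)_{\max}\,\bF^{-1}=(1\otimes\pi(z))_{\max}
\end{align}
for $z=Z_1^{\pm1},Z_2$. The minimal and maximal operators agree on both sides, so taking adjoints gives the same for the starred generators. This proves (1).

An intertwiner $\varphi$ into $\sH\otimes\sH$ maps $\sD$ into the domain of each $\pi^{(2)}(z)_{\max}$. By eq.\eqref{eq:strong}, $\bF\varphi$ is then an intertwiner too. If the source of $\varphi$ is $\sH$, Lem.\ref{lem:schur} shows that each block of $\bF\varphi$ is a scalar, so $\bF\varphi=f\otimes\cdot\,$ for some $f\in M$. If $\varphi=(\bF')^{-1}$ for a unitary intertwiner $\bF'$, it shows in the same way that $\bF\varphi=U^{-1}\otimes1$. The converse assertions in (2) and (3) follow from (1).
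\end{proof}

Each $\varphi_f$ is a multiple of an isometry. This is why we use bounded intertwiners; the Hilbert-Schmidt ones used in \cite{Kim} would all be zero.

\section{The tensor cube and the operator $\bT$}

The two bracketings of $\sH\otimes\sH\otimes\sH$ give two unitary maps onto $M\otimes M\otimes\sH$:
$$
\bG_{\rm L}=\bP_{(12)}\bF_{23}\bF_{12},\qquad\bG_{\rm R}=\bF_{23}\bP_{(12)}\bF_{23}.
$$
Both are intertwiners, by coassociativity and the composition argument in the proof of Prop.\ref{prop:F}.

\begin{proposition}[associativity]\label{prop:T}
One has $\bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23}$ and $\bG_{\rm R}\bG_{\rm L}^{-1}=\bT\otimes1$.
\end{proposition}

\begin{proof}
Put $u=w_{23}$ and $v=w_{12}$, so that $\omega(u,v)=1$. From the definitions,
$$
R_{23}v=v,\qquad R_{12}w_{13}=u+v,\qquad R_{12}R_{13}u=u .
$$
Also $R_{23}R_{12}=R_{12}R_{13}R_{23}=:R$. Indeed, both products send $P_i$ to $P_i+\cdots+P_3$, and $Q_i$ to $Q_i-Q_{i-1}$, where $Q_0=0$. Therefore
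\begin{align}\label{eq:reduce}
\bT_{23}\bT_{12}=\bPsi_u\bPsi_v\,R,\qquad\bT_{12}\bT_{13}\bT_{23}=\bPsi_v\bPsi_{u+v}\bPsi_u\,R,
\end{align}
and these agree by Prop.\ref{prop:pent}. After relabeling, this relation reads $\bT_{12}\bT_{31}=\bT_{31}\bT_{32}\bT_{12}$. Hence
\[
\bG_{\rm R}\bG_{\rm L}^{-1}=\bF_{23}\bF_{13}\bF_{21}^{-1}\bF_{13}^{-1}=\bT_{32}^{-1}\bT_{31}^{-1}\bT_{12}\bT_{31}=\bT_{12}.\qedhere
\]
\end{proof}

\section{The duals and the operator $\bA$}

Identify the dual space of $\sH$ with $\ell^2(\Lambda)$ by the bilinear pairing $\sum_xf(x)g(x)$. The left and right duals $\sH'$ and ${}'\sH$ carry the actions $\pi'(z)=\pi(Sz)^{\rm tr}$ and ${}'\pi(z)=\pi(S^{-1}z)^{\rm tr}$. The matrices $\bZ^u$ are real, and $S^{-1}Z_2=-Z_1^{-1}Z_2$. So both actions have the form
\begin{align}\label{eq:dual}
Z_1\mapsto(\bZ^{-P})^*,\quad Z_1^*\mapsto\bZ^{-P},\quad Z_2\mapsto\mu\,(\bZ^{Q-P})^*,\quad Z_2^*\mapsto\mu^{-1}\bZ^{Q-P},
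\end{align}
with $\mu=-q$ for $\pi'$ and $\mu=-q^{-1}$ for ${}'\pi$.

Define a sparse involution by $K_\mu e_{a,b}=\mu^be_{a+b,-b}$. The underlying map of $\Lambda$ reverses $\omega$, fixes $P$, and sends $Q$ to $P-Q$. It follows that conjugation by $K_\mu$ turns $\pi$ into the action in eq.\eqref{eq:dual}. Thus
$$
C=K_{-q}:\sH\to\sH',\qquad D=K_{-1/q}:{}'\sH\to\sH
$$
are isomorphisms of the actions on $\sD$. By Lem.\ref{lem:schur}, they are the only ones that fix $e_0$.

An intertwiner $\varphi:\sH\to\sH\otimes\sH$ corresponds to the formal element $t(\varphi)=\sum_z\varphi(e_z)\otimes e_z$ of $\sH\otimes\sH\otimes\sH'$, which is a function on $\Lambda^3$. The \emph{cyclic permutation} of \cite{FKi} \cite{Kim} applies $D^{-1}\otimes1\otimes C^{-1}$, and then moves the first factor to the end. It is the sparse matrix
$$
\mathcal{R}(e_x\otimes e_y\otimes e_z)=e_y\otimes C^{-1}e_z\otimes D^{-1}e_x ,
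$$
so it acts on all functions on $\Lambda^3$.

\begin{definition}[the operator $\bA$]
For $f,g\in M$, we set $\bA f=g$ if $\mathcal{R}\,t(\varphi_f)=t(\varphi_g)$.
\end{definition}

Let $\rho$ be the automorphism of $(\Lambda,\omega)$ with $\rho P=Q-P$ and $\rho Q=-P$. For $\lambda\in\mathbb{C}^\times$ define the \emph{twists}
$$
\bA^{(\lambda)}e_{a,b}=\lambda^a\,e_{\rho(a,b)}=\lambda^a\,e_{-a-b,\,a}.
$$
They are unitary when $|\lambda|=1$. The twist with parameter $m$ in \cite{Kim} corresponds to $\lambda=e^{(m-1)\pi(\hbar-\ii)}$.

\begin{proposition}[the formula for $\bA$]\label{prop:A}
One has $\bA=(\bA^{(-q)})_{\max}$.
\end{proposition}

\begin{proof}
Write $t_{a,b}=t(\varphi_{e_{a,b}})$ and $k=d-a-b$. By eq.\eqref{eq:CG},
\begin{align*}
t_{a,b}&=\sum_{c,d,n}J(k,n)\;e_{a+c,\,b+n}\otimes e_{c+n,\,d-b-n}\otimes e_{c,d},\\
\mathcal{R}\,t_{a,b}&=\sum_{c,d,n}(-q)^{a+k-n}J(k,n)\;e_{c+n,\,d-b-n}\otimes e_{c+d,\,-d}\otimes e_{a+b+c+n,\,-b-n}.
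\end{align*}
Make the bijective substitution
$$
(a',b')=(-a-b,\,a),\qquad(c',d',n')=(a+b+c+n,\ -b-n,\ k-n).
$$
It turns the basis vector in the second line into the one in the first line, with primed letters. Moreover $k'=d'-a'-b'=-n$. By Lem.\ref{lem:J}(4), the coefficient in the second line is $(-q)^aJ(k',n')$. Thus
$$
\mathcal{R}\,t_{a,b}=(-q)^a\,t_{-a-b,\,a}.
$$
The functions $t_{a,b}$ are nonzero and have disjoint supports, and $t(\varphi_f)=\sum f(a,b)\,t_{a,b}$. So $\mathcal{R}\,t(\varphi_f)=t(\varphi_g)$ holds exactly when $g=\bA^{(-q)}f$.
\end{proof}

\section{Representations of the Kashaev group}

\begin{proposition}[the relations involving $\bA$]\label{prop:rel}
For every $\lambda\in\mathbb{C}^\times$, the pair $(\bT,\bA^{(\lambda)})$ satisfies eq.\eqref{eq:K} on finitely supported vectors.
\end{proposition}

Here $\bA^{(\lambda)}$ acts as a sparse matrix, and $\bT$ will only be applied to vectors in $\ell^2$. If $|\lambda|<q^{-1}$, then $\sum_n|J(k,n)\lambda^n|^2<\infty$ by Lem.\ref{lem:J}, so all intermediate vectors lie in $\ell^2$. This includes $\lambda=-q$. If $|\lambda|=1$, the relations are identities of unitary operators.

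\begin{proof}
Write $\bA$ for $\bA^{(\lambda)}$, and $\lambda^a,\lambda^b$ for the diagonal matrices with these entries. Then $\bA=\rho\lambda^a=\lambda^b\rho$. The orbit of $(a,b)$ under $\rho$ is $(a,b),(-a-b,a),(b,-a-b)$. Its first coordinates sum to zero, so $\bA^3={\rm id}$. The pentagon relation is Prop.\ref{prop:T}.

Next, $\rho_1w_{12}=Q_1+Q_2$. The automorphism $g=\rho_1R_{12}\rho_1^{-1}$ fixes $P_1$ and $P_2$, and sends $Q_1\mapsto Q_1+P_2$ and $Q_2\mapsto Q_2+P_1$. Therefore
$$
B:=\rho_1\bT_{12}\rho_1^{-1}=\bPsi_{Q_1+Q_2}\,g
$$
is symmetric in the two tensor factors, and preserves $b_1-b_2$. Hence, as matrices,
$$
\bA_1\bT_{12}\bA_1^{-1}=\lambda^{b_1}B\lambda^{-b_1}=\lambda^{b_2}B\lambda^{-b_2}=\bA_2\bT_{21}\bA_2^{-1}.
$$
Multiplying on the right by $\bA_1\bA_2$ gives the third relation.

For the last relation, eq.\eqref{eq:CG} shows that $\lambda^{a_1}\bT_{21}=\bT_{21}\lambda^{a_1+a_2}$. Also $\bA_1\bA_2\bP_{(12)}=\rho_1\rho_2\bP_{(12)}\lambda^{a_1+a_2}$. So we may assume $\lambda=1$. Put $w=w_{21}$. Since $R_{12}\rho_1w=-w_{12}$, eq.\eqref{eq:inv} gives
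$$
\bT_{12}\,\rho_1\bT_{21}=R_{12}\,\rho_1\bPsi_{-w}\bPsi_wR_{21}=R_{12}\,\rho_1\tau_wR_{21}.
$$
This is an automorphism of $\Lambda^2$, and it acts on the basis as follows.
$$
\begin{array}{c|c|c|c|c}
 & \mbox{after }R_{21} & \mbox{after }\tau_w & \mbox{after }\rho_1 & \mbox{after }R_{12}\\ \hline
P_1 & P_1 & P_1-Q_1-P_2+Q_2 & Q_1-P_2+Q_2 & Q_2-P_2\\
Q_1 & Q_1-Q_2 & -P_2 & -P_2 & -P_2\\
P_2 & P_1+P_2 & P_1+P_2 & Q_1-P_1+P_2 & Q_1-P_1\\
Q_2 & Q_2 & Q_1+P_2 & P_2-P_1 & -P_1
\end{array}
$$
The last column is the action of $\rho_1\rho_2\bP_{(12)}$.
\end{proof}

The \emph{modular double} is the Hopf $*$-algebra $\cC_q\otimes\cC_{1/q^\vee}$, where $q=e^{-\pi\hbar}$ and $q^\vee=e^{-\pi/\hbar}$. The assignment $Z_i\mapsto Z_i^*$ extends to a complex linear isomorphism $\cC_{1/q^\vee}\to\cC_{q^\vee}$ of Hopf $*$-algebras. Through it, the modular double acts on the tensor product $\sH_q\otimes\sH_{q^\vee}$ of the lattice representations for $q$ and $q^\vee$.

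\begin{theorem}[the main result]\label{thm:main}
Let $0<q<1$, and let $\bF$ and $\bT$ be as in eq.\eqref{eq:TF}.
\begin{itemize}
\item[\rm(1)] The representation $\sH$ is irreducible. The map $\bF:\sH\otimes\sH\to M\otimes\sH$ is a unitary intertwiner, and identifies $M$ with $\Hom_{\cC_q}(\sH,\sH\otimes\sH)$.
\item[\rm(2)] Through $\bF$, the change of bracketing in $\sH\otimes\sH\otimes\sH$ becomes the unitary operator $\bT$, and the cyclic permutation becomes $\bA=\bA^{(-q)}$.
\item[\rm(3)] Each pair $(\bT,\bA^{(\lambda)})$ satisfies eq.\eqref{eq:K} with no multiplicative constants, and $\bA^{(1)}$ is unitary.
\item[\rm(4)] Every unitary intertwiner $\bF':\sH\otimes\sH\to M\otimes\sH$ equals $(U\otimes1)\bF$ for a unitary $U$. It yields the operators $\bT'=(U\otimes U)\bT(U\otimes U)^{-1}$ and $\bA'=U\bA U^{-1}$.
\item[\rm(5)] Parts {\rm(1)--(4)} hold for the modular double acting on $\sH_q\otimes\sH_{q^\vee}$, with each operator replaced by the tensor product of its versions for $q$ and $q^\vee$.
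\end{itemize}
\end{theorem}

\begin{proof}
Parts (1)--(3) are Lem.\ref{lem:schur} and Propositions \ref{prop:F}, \ref{prop:T}, \ref{prop:A} and \ref{prop:rel}.

The first assertion of (4) is Prop.\ref{prop:F}(3). Replacing $\bF$ by $(U\otimes1)\bF$ multiplies both $\bG_{\rm L}$ and $\bG_{\rm R}$ on the left by $U\otimes U\otimes1$, and replaces $\varphi_f$ by $\varphi_{U^{-1}f}$. This gives the formulas for $\bT'$ and $\bA'$.

In (5), each generator acts on only one of the two factors, so eq.\eqref{eq:strong} persists. Lem.\ref{lem:schur} holds by applying it to each factor in turn. So the proofs of (1) and (4) are unchanged. The identities behind (2) and (3) are tensor products of the identities for $q$ and for $q^\vee$.
\end{proof}

\section{Failure of the pentagon relation on $L^2(\mathbb{R}^2)$}\label{sec:fail}

We first recall the operator $\bT$ of \cite[Thm.13.2]{Kim}, writing it with a hat. On $L^2(\mathbb{R}^2,dt\,ds)$ consider the normal operators
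$$
\hat P=t-\pi\hbar\,\partial_s,\qquad\hat Q=s+\pi\hbar\,\partial_t .
$$
Put $\Theta_q(\xi)=E_q(\bar\xi)/E_q(\xi)$. The function $\Psi^\hbar$ of \cite[eq.(1.5) and \S7]{Kim} is
$$
\Psi^\hbar(z)=\Theta_q(e^z)\big/\Theta_{q^\vee}(e^{-\ii z/\hbar}),\qquad z\in\mathbb{C}.
$$
It is defined, with modulus one, outside a countable set. Kim's operator is
$$
\hat\bT_{12}=\Psi^\hbar(\hat P_1-\hat Q_1+\hat Q_2)\,\hat R_{12},\qquad
(\hat R_{12}f)(t_1,s_1,t_2,s_2)=f(t_1+t_2,s_1,t_2,s_2-s_1).
$$

\begin{proof}[Proof of Thm.\ref{thm:fail}]
The operator $\hat R_{ij}$ is a linear change of variables, and conjugation by it acts on the $\hat P$'s and $\hat Q$'s as $R_{ij}$ acts on the $P$'s and $Q$'s. So the computation in eq.\eqref{eq:reduce} applies. It shows that the pentagon relation for $\hat\bT$, up to a constant $c$, is equivalent to
\begin{align}\label{eq:false}
\Psi^\hbar(X)\Psi^\hbar(Y)=c\,\Psi^\hbar(Y)\Psi^\hbar(X+Y)\Psi^\hbar(X),
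\end{align}
where $X=\hat P_2-\hat Q_2+\hat Q_3$ and $Y=\hat P_1-\hat Q_1+\hat Q_2$.

Write $X={\bf x}+\ii{\bf y}$ and $Y={\bf x}'+\ii{\bf y}'$ with self-adjoint parts. These parts are linear in the positions and momenta. They satisfy the Weyl form of
$$
[{\bf x},{\bf y}']=[{\bf y},{\bf x}']=\pi\ii\hbar,
$$
and the other pairs commute. So eq.\eqref{eq:false} with $c=1$ is an instance of \cite[Prop.7.4]{Kim}. The spectral measures of $X$, $Y$ and $X+Y$ are equivalent to Lebesgue measure on $\mathbb{C}$. Thus bounded convergence of functions almost everywhere gives strong convergence of the operators below.

Suppose that eq.\eqref{eq:false} holds. Conjugating by the unitary groups generated by ${\bf x},{\bf y},{\bf x}',{\bf y}'$, we may replace $(X,Y)$ in it by $(X+\alpha,Y+\beta)$ for any $\alpha,\beta\in\mathbb{C}$. Now replace $\alpha$ by $\alpha-2\pi\ii n$ and let $n\to+\infty$. Since
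$$
\Psi^\hbar(z-2\pi\ii n)=\Theta_q(e^z)\big/\Theta_{q^\vee}(e^{-2\pi n/\hbar}e^{-\ii z/\hbar})\ \longrightarrow\ \Theta_q(e^z)
$$
almost everywhere, we obtain
$$
\Psi^\hbar(Y+\beta)^{-1}\,\Theta_q(e^{X+\alpha})\,\Psi^\hbar(Y+\beta)=c\,\Theta_q(e^{X+Y+\alpha+\beta})\,\Theta_q(e^{X+\alpha}).
$$
The right hand side takes the same value at $\beta=0$ and at $\beta=2\pi\ii$. Hence $h(Y)$ commutes with $\Theta_q(\gamma e^X)$ for every $\gamma\in\mathbb{C}^\times$, where
$$
h(z)=\frac{\Psi^\hbar(z+2\pi\ii)}{\Psi^\hbar(z)}=\frac{1+e^{(\pi-\ii z)/\hbar}}{1+e^{(\pi+\ii\bar z)/\hbar}} .
$$

By eq.\eqref{eq:euler}, $\Theta_q(\xi/n)^n\to\exp(-2\ii q\,{\rm Im}(\xi)/(1-q^2))$ as $n\to\infty$. So $h(Y)$ commutes with $\exp(\ii\,{\rm Im}(\gamma e^X))$ for all $\gamma$, and therefore with the spectral measure of $e^X$. In particular it commutes with $|e^X|^{\ii r}=e^{\ii r{\bf x}}$ for real $r$. Consequently
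$$
h(Y)=e^{\ii r{\bf x}}\,h(Y)\,e^{-\ii r{\bf x}}=h(Y-\ii\pi\hbar r)\ \longrightarrow\ {\rm id}\qquad\mbox{as }r\to+\infty .
$$
But $h(z)=1$ only when $e^{-\ii z/\hbar}$ is real, and this is a null set. So $h(Y)\ne{\rm id}$, a contradiction.
\end{proof}

\section{Further discussion}

The lattice enters our proof through Lem.\ref{lem:J}(1). For integer $k$, the poles of $\phi_k$ inside the unit disc cancel against zeros. For non-integer $k<-1$ they do not, and the proof of the recursion breaks down. As a representation of $\cC_q$, the space $L^2(\mathbb{R}^2)$ is a direct integral over the cosets of $\pi\hbar\mathbb{Z}^2$, and almost all of them lead to non-integer $k$. This is the spectral condition that Woronowicz \cite{W92} found to be necessary for a sum such as $\bZ^v+\bZ^{u+v}$ to have a normal extension.

The pair $(\bT,\bA^{(1)})$ gives a unitary representation of the Kashaev group that is genuine, not merely projective. We have not examined how Thm.\ref{thm:fail} affects the other results of \cite{KS} for positive cosmological constant. It is natural to ask whether they can be recovered on a lattice in the same way.

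\end{document}
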